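\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\x}{{\bf x}}
\newcommand{\p}{{\bf p}}
\newcommand{\wt}{\widetilde}
\newcommand{\Gr}{{\rm Gr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{M\"obius Symmetry Constraints of KP Hierarchy:\\
Classification, Spectral Curves\\
and Elliptic Calogero-Moser System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the solutions of KP hierarchy on which a flow of the hierarchy
acts by multicomponent M\"obius transformations. It is shown that the
$x$-translates of a solution are its M\"obius transforms, for uncountably many
shifts, if and only if it is a M\"obius transform of a theta-functional
solution. Higher flows lead in the same way to finite-gap solutions of
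arbitrary rank. The constraints generated by one-parametric subgroups of the
M\"obius group are also classified. They give all trajectories of the
trigonometric Calogero-Moser system and cannot give the elliptic one. The
elliptic system is obtained from a constraint whose wave functions move with
the shift.
\end{abstract}

\section{Introduction}
This work draws on two descriptions of KP hierarchy. One is the
analytic-bilinear approach \cite{AB}, in which the M\"obius group acts on a
matrix $\Phi$ built from wave functions and dual wave functions. The other is
the Grassmannian approach \cite{Sato}.

Bogdanov and Konopelchenko \cite{BK} required the M\"obius flow
$\partial_\Theta\Phi=\Phi^2$ to act on the potential $u$ as the shift
$x\to x+\Theta$, and obtained the rational Calogero-Moser system. Together with
Orlov \cite{BKO} they obtained the trigonometric system from the flow
$\partial_\Theta\Phi=\Phi^2+h\Phi$, and asked whether all its solutions arise
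in this way. The weaker requirement that the two flows agree to first order at
$\Theta=0$ defines the constrained KP hierarchy \cite{KS}, \cite{Kr95}. Its
Grassmannian description is given in \cite{HL1} and developed in \cite{CHIY}.
Schr\"odinger potentials that are displaced by Darboux transformations of first
or second order were studied in \cite{Displ}.

In this work we solve the general constraint of this kind,
\begin{equation}
u(\x+\Theta\p)=u(\x)-\partial_x\ln\det\bigl(\Phi(\x)C+D\bigr)+{\rm const}.
\label{constraint}
\end{equation}
Here $\p$ is any finite combination of the times. The matrices $C,D$, the wave
functions and even their number $N$ may depend on $\Theta$ in an arbitrary way.
We prove that the set of $\Theta$ for which (\ref{constraint}) can be satisfied
is either at most countable or the whole disc of definition. The second case
occurs exactly for M\"obius transforms of finite-gap solutions, of any rank,
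with a smooth spectral curve and with the flow generated by a function on that
curve (Theorem~\ref{main}). For the $x$-flow the M\"obius classes of such
solutions correspond bijectively to pointed smooth curves with a formal local
parameter, and $N$ bounds the genus (Theorem~\ref{xflow}). These classes contain
arbitrary functions, so they lie outside the description of finite-dimensional
KP orbits in \cite{Mulase}.

We then find all solutions for which the wave functions can be kept fixed
(Theorem~\ref{fixed}). This covers every one-parametric subgroup of the M\"obius
group, including the two used in \cite{BK}, \cite{BKO}. Finally we answer the
question of \cite{BKO}, prove that fixed wave functions never give the elliptic
Calogero-Moser system, and write down a constraint that does
(Theorem~\ref{CM}).

\section{KP Hierarchy and Its Flows}
We start by recalling the formal version of the Grassmannian picture
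\cite{Sato}. Solutions and wave functions are formal power series in
$\x=(x_1,x_2,\dots)$, with $x=x_1$, $y=x_2$. Put
$$
H=\C((z^{-1})),\qquad H_-=z^{-1}\C[[z^{-1}]],\qquad
\xi=\xi(\x,z)=\sum_j x_jz^j,
$$
and let $\ord f$ be the highest power of $z$ in $f\in H$. By $\Gr$ we denote
the set of subspaces $W$ with $H=W\oplus H_-$. For such a subspace
\begin{equation}
H[[\x]]=W[[\x]]\oplus e^{\xi}H_-[[\x]].
\label{split}
\end{equation}
Hence there is a unique Baker-Akhiezer function
$$
\psi=e^{\xi}\hat\psi\in W[[\x]],\qquad
\hat\psi=1+uz^{-1}+w_2z^{-2}+\cdots .
$$
The operators $S=1+u\partial_x^{-1}+w_2\partial_x^{-2}+\cdots$ and
$L=S\partial_xS^{-1}$ satisfy
\begin{equation}
\partial_j\psi=(L^j)_+\psi,\qquad \partial_jS=-(L^j)_-S,\qquad
\partial_ju=-\res L^j,
\label{Sato}
\end{equation}
and every solution of the hierarchy arises in this way. By the last equation,
the derivatives of $u$ determine $L$ recursively, and conversely. In turn, $L$
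determines $\psi$ up to a factor $c(z)\in1+H_-$. Therefore {\em the potentials
of $W$ and $W'$ differ by a constant if and only if $W'=cW$ with $c\in1+H_-$.}

Let us fix a flow, that is, a polynomial
$$
p(z)=p_1z+\dots+p_nz^n,\quad p_n\ne0,\qquad \p=(p_1,\dots,p_n,0,\dots).
$$
To give a meaning to finite shifts, we assume throughout that $u$ and all its
derivatives, restricted to the line $\x=\Theta\p$, converge in a common disc
$|\Theta|<R$. All values of $\Theta$ are taken from this disc. By (\ref{Sato})
and induction, the coefficients $w_k$ have the same property. The translate
$u(\x+\Theta\p)$ corresponds to the subspace $W(\Theta)\in\Gr$ with the basis
$$
e_j(\Theta)=(\partial_x+z)^j\hat\psi\,\big|_{\x=\Theta\p}=z^j+\cdots,
\qquad j\ge0 .
$$
The coefficients of $e_j$ are holomorphic in $\Theta$, and the linear equations
in (\ref{Sato}) give
\begin{equation}
(\partial_\Theta+p)\,e_j(\Theta)\in W(\Theta).
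\label{flow}
\end{equation}

We will need to pass from Taylor series to finite values of $\Theta$. Call
$v(\Theta)\in H$ a holomorphic family if its order is bounded and its
coefficients are holomorphic in the disc. Its projection $\Pi v$ to $H_-$ along
$W(\Theta)$ is again a holomorphic family. Since
$e^{\Theta p}e_j(\Theta)\in W[[\Theta]]$, the Taylor series of
$e^{\Theta p}\Pi v$ is the second component of $e^{\Theta p}v$ in the
decomposition
$$
H[[\Theta]]=W[[\Theta]]\oplus e^{\Theta p}H_-[[\Theta]].
$$
Suppose that the series $e^{\Theta p}v_i$, $0\le i\le d$, are linearly dependent
over $\C[[\Theta]]$ modulo $W[[\Theta]]$. Then the series $\Pi v_i$ are
dependent. All minors of size $d+1$ formed from their coefficients have zero
Taylor series, so they vanish in the whole disc. This proves the following.

\begin{lemma}\label{transport}
Let $v_0,\dots,v_d$ be holomorphic families. If all Taylor coefficients of all
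$e^{\Theta p}v_i$ lie in a space containing $W$ with codimension $d$, then
$v_0(\Theta),\dots,v_d(\Theta)$ are linearly dependent modulo $W(\Theta)$ for
every $\Theta$.
\end{lemma}

Any point of the disc can serve as the center of expansion. Taking $d=0$ and
$v_0=be_j(\Theta)$, we see that {\em the ring
$\{b\in H:\ bW(\Theta)\subset W(\Theta)\}$ does not depend on $\Theta$.}

\section{M\"obius Symmetry}
In this section we translate M\"obius transformations into the language of
subspaces. The outcome is a form of the known geometric description of
B\"acklund-Darboux transformations \cite{HL2}. We derive it because the explicit
formulae are used later.

Wave functions have the form $\Psi_k=\ell_k(\psi)$, where $\ell_k$ are linear
functionals on $W$. Dual wave functions have the form
$\wt\Psi_k=\res_z(\wt\rho_k\wt\psi)$, where $\wt\rho_k\in H_-$ and $\wt\psi$ is
the dual Baker-Akhiezer function. These formulae give all solutions of the
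linear problems, because they give arbitrary initial data on the $x$-axis. We
take $1\le k\le N$, write $\ell,\Psi$ as rows, and write $\wt\rho,\wt\Psi$ as
columns.

Let $\chi_k$ be the second component of $\wt\rho_k$ in (\ref{split}). Hirota
identity says that $\res_z(w\wt\psi)=0$ for $w\in W$, so
$\chi_k=e^\xi(\wt\Psi_kz^{-1}+\cdots)$. Let $T_a$ be the shift
$x_j\to x_j+a^j/j$. The series $(T_a-1)\chi_k-a\wt\Psi_kT_a\psi$ has coefficients
in $W$, and it has the form $T_a(e^\xi)\,O(z^{-1})$. Hence it is zero.
Consequently the matrix
$$
\Phi_{km}(\x)=\Phi_{km}(0)+\ell_m(\chi_k-\wt\rho_k),
$$
with arbitrary $\Phi(0)$, is the general solution of the equations that define
$\Phi$ in \cite{BK},
\begin{equation}
(T_a-1)\Phi=a\,\wt\Psi\,T_a\Psi,\qquad\partial_x\Phi=\wt\Psi\Psi .
\label{Phi}
\end{equation}

An element $M$ of the M\"obius group acts by
$$
\Phi\to(\Phi C+D)^{-1}(\Phi M_1+M_2),\qquad
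M=\begin{pmatrix}M_1&C\\ M_2&D\end{pmatrix}\in GL(2N,\C).
$$
We require $\det(\Phi(0)C+D)\ne0$. Put
$$
\beta=\Psi C(\Phi C+D)^{-1},\qquad
\psi'=\psi-\beta\chi=w-\beta\wt\rho,
$$
where $w=\psi-\beta(\chi-\wt\rho)\in W[[\x]]$. We have
$\ell(w)=\Psi-\beta(\Phi-\Phi(0))$, and so $\ell(w)C=\beta(\Phi(0)C+D)$. It
follows that $\psi'$ is the Baker-Akhiezer function of the subspace
\begin{equation}
W'=\{w-\ell(w)G\wt\rho:\ w\in W\},\qquad G=C(\Phi(0)C+D)^{-1}.
\label{graph}
\end{equation}
Its potential is the M\"obius transform of $u$,
$$
u'=u-\beta\wt\Psi=u-\partial_x\ln\det(\Phi C+D).
$$
Every matrix $G$ occurs, as one sees by taking $C=G$, $D=I-\Phi(0)G$. So
(\ref{graph}) is the graph of an arbitrary linear map $W\to H_-$ of rank at most
$N$.

We call two subspaces commensurable, and write $W\approx W'$, if their
intersection has finite codimension in both. We have obtained the following
description.

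\begin{lemma}\label{Moebius}
The $N$-component M\"obius transforms of $W$ are exactly the subspaces
$W'\in\Gr$ with $\dim W/(W\cap W')\le N$, or, equivalently,
$\dim(W+W')/W\le N$. The constraint (\ref{constraint}) can be satisfied at a
given $\Theta$ if and only if
\begin{equation}
W(\Theta)=cW',\qquad c\in1+H_-,\qquad W'\approx W .
\label{geom}
\end{equation}
\end{lemma}

\section{From the Discrete Constraint to the Spectral Curve}\label{curve}
Nothing is assumed about the dependence of $c$ and $W'$ on $\Theta$, so relation
(\ref{geom}) cannot be differentiated in the usual sense. We will differentiate
it at a single point by means of a derivation of the field $\C$. Derivations
attached to generic points are a known device in model theory and transcendence
theory, see e.g.\ \cite{Wilkie}.

Let $\K\subset\C$ be a countable subfield containing the coefficients of $p$ and
of all $e_j(0)$. Let ${\cal R}$ be the $\K$-algebra of holomorphic functions
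generated by the coefficients of all $e_j(\Theta)$ and by their derivatives. We
call $\Theta$ {\em generic} for $\K$ if no nonzero element of ${\cal R}$ vanishes
there. Since ${\cal R}$ is countable, all but countably many points are generic.

At a generic point, evaluation embeds ${\cal R}$ into $\C$. The rule
$\delta(\varphi(\Theta))=\varphi'(\Theta)$, $\varphi\in{\cal R}$, therefore
defines a derivation of a subring of $\C$. In characteristic zero it extends to
a derivation $\delta$ of $\C$, and $\delta\K=0$. We let $\delta$ act on $H$
coefficientwise. It satisfies the Leibniz rule and does not raise the order,
although it is not $\C$-linear. From $\delta e_j(0)=0$ and (\ref{flow}) we get
$$
\delta W\subset W,\qquad(\delta+p)W(\Theta)\subset W(\Theta).
$$
If (\ref{geom}) holds at this point, then
\begin{equation}
\nabla W'\subset W',\qquad\nabla=\delta+f,\qquad
f=p+c^{-1}\delta c\in p+H_- .
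\label{nabla}
\end{equation}
For $w\in W\cap W'$ we have $fw=\nabla w-\delta w\in W+W'$. Hence
\begin{equation}
\nu(f):=\dim(fW+W)/W\le2N .
\label{defect}
\end{equation}

This leads to the set
$$
F=\{b\in H:\ \nu(b)<\infty\},
$$
which is the spectral field introduced by Casper, Horozov, Iliev and Yakimov
\cite{CHIY}. The properties of $F$ that we need are essentially contained in
that paper, and we include short proofs.

A subspace of $W$ has finite codimension if and only if it contains elements of
all large orders. The same is true for subspaces of $bW$, $b\ne0$. So a nonzero
$b$ belongs to $F$ if and only if $bW\approx W$. It follows that $F$ is a field,
and that it is the same for $W$, for $cW$ and for any $W'\approx W$.

Let $a\in F$ have positive order. Every element of $W$ of large order can be
written as $aw+w'$, with $w,w'\in W$ of smaller order. By induction,
\begin{equation}
W\ \mbox{lies in a finitely generated $\C[a]$-submodule of $H$.}
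\label{fg}
\end{equation}
Among the subspaces $W_1\subset W$ of finite codimension, choose one for which
the dimension of $\C(a)W_1$ over $\C(a)$ is minimal. For $0\ne b\in F$ the
subspace $W_1\cap b^{-1}W_1$ has the same $\C(a)$-span as $W_1$, so $b$
preserves $\C(a)W_1$. Hence $F$ is a finite extension of $\C(a)$.

Thus $F$ is the field of meromorphic functions on a smooth compact curve $X$.
The valuation $\ord$ singles out a point $P\in X$ and an integer $r\ge1$ such
that
\begin{equation}
\ord b=r\cdot(\mbox{order of the pole of $b$ at $P$}),\qquad b\in\C(X).
\label{rank}
\end{equation}
Since the series $f$ in (\ref{nabla}) has order $n>0$, we arrive at the
following conclusion.

\begin{lemma}\label{field}
If (\ref{constraint}) can be satisfied for uncountably many $\Theta$, then
$F=\C(X)$ for a smooth compact curve $X$, and (\ref{rank}) holds. For every
choice of $\K$ there is a generic $\Theta$ at which (\ref{geom}), (\ref{nabla})
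and (\ref{defect}) hold.
\end{lemma}

\section{Symmetry Constraints and Finite-Gap Solutions}\label{gap}
Suppose that the function field of a smooth curve $X$ of genus $g$ is embedded
in $H$ as in (\ref{rank}), and let $A$ be the ring of functions regular on
$X\setminus P$. We say that $\Omega\in\Gr$ defines a {\em finite-gap solution of
rank $r$ with the curve $X$} if $A\Omega\subset\Omega$. The operators $a(L)$,
$a\in A$, are then commuting differential operators. These are the solutions of
Krichever \cite{Kr77} for $r=1$ and of Krichever and Novikov \cite{KN} for
$r>1$. For nonconstant $a\in A$, the ranks of $\Omega$ and $A$ over $\C[a]$ are
$\ord a$ and $r^{-1}\ord a$. So $\Omega$ is a finitely generated torsion-free
$A$-module of rank $r$.

Inequality (\ref{defect}) alone is a condition of constrained KP type. We now
use the full invariance (\ref{nabla}) to show that $W$ is commensurable with a
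finite-gap subspace.

\paragraph{An invariant subspace.}
Let the constraint hold for uncountably many $\Theta$. Take the curve $X$ of
Lemma~\ref{field}, which depends on $W$ only. We enlarge $\K$ by the coefficients
of a basis of $A$, and only then choose the generic point. Now $\delta$ preserves
$A$, $F$ and the finite-dimensional spaces $A_j=\{a\in A:\ord a\le j\}$.

By (\ref{fg}), the span $FW$ has finite dimension over $F$. Choose a basis
$m_1,\dots,m_s$ of it among the $e_j(0)$. Since $\delta m_i=0$, the operator
$\nabla$ acts on $FW$ coordinatewise,
$$
\nabla\sum_iv_im_i=\sum_i(\delta v_i+fv_i)\,m_i,\qquad v_i\in F .
$$
Put
$$
V_0=W'\cap FW,\qquad V_j=A_jV_0,\qquad V=AV_0=\bigcup_jV_j .
$$
Each $V_j$ is $\nabla$-invariant, because
$\nabla(av)=(\delta a)v+a\nabla v$. Each $V_j$ is commensurable with $W$, because
$V_0\approx W$ and $A_j$ is a finite-dimensional subspace of $F$. We claim that
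this chain stabilizes.

By (\ref{fg}), $V$ lies in a finitely generated $A$-submodule of $FW$. The
coordinates of its elements therefore have a common denominator in $A$. Hence the
number $|v|=\max_i\ord v_i$ is bounded from below on $V\setminus0$. For $v\in V$
with $|v|\le j$, take the coefficients of $z^j$ in $v_1,\dots,v_s$. These vectors
form a subspace $\Lambda_j\subset\C^s$.

The operator $\nabla$ raises $|v|$ by $n$ and multiplies the vector of leading
coefficients by $p_n$. So $\Lambda_j\subset\Lambda_{j+n}$, and there is $j_0$
such that $\Lambda_j=\Lambda_{j-n}$ for $j>j_0$. The elements of $V$ with
$|v|\le j_0$ form a finite-dimensional space, so they lie in some $V_k$. Every
$v\in V$ with $|v|>j_0$ can be written as
$$
v=\nabla v'+v'',\qquad v',v''\in V,\qquad|v'|,|v''|<|v| .
$$
By induction $v\in V_k$. Thus $V=V_k$, and {\em $V$ is an $A$-module
commensurable with $W$.}

\paragraph{Normalization.}
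The module $V$ need not belong to $\Gr$. Fix a nonconstant $a\in A$, and
consider the $A$-modules $\Omega\approx W$ with $\Omega\cap H_-=0$. The module
$a^jV$ with large $j$ is one of them. Choose $\Omega$ for which the codimension
of $\Omega+H_-$ in $H$ is minimal, and let $\ell$ be a functional on $H$
vanishing on $\Omega+H_-$.

For all but finitely many $\lambda\in\C$ the function $a-\lambda$ has simple
zeros, so $A/(a-\lambda)$ is a product of copies of $\C$. Then
$(a-\lambda)^{-1}\Omega$ is spanned by vectors $v$ for which $\Omega+\C v$ is an
$A$-module. By minimality, $\ell(v)=0$ for each of them. Hence for $w\in\Omega$
the polynomial
$$
\ell\Bigl(\frac w{a-\lambda}\Bigr)=\sum_{j\ge0}\lambda^j\,\ell(a^{-j-1}w)
$$
is zero. But $a^{-j}\Omega+H_-=H$ for large $j$, so $\ell=0$ and
$\Omega\in\Gr$. By Lemma~\ref{Moebius}, $u$ is a M\"obius transform of the
finite-gap solution defined by $\Omega$.

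\paragraph{The converse.}
Let $\Omega\in\Gr$ be a finite-gap subspace with $d=\dim(W+\Omega)/W<\infty$, and
let $f\in\C(X)$ satisfy $f-p\in H_-$. Denote by $E$ the normalized Abelian
integral of the second kind which is regular outside $P$ and for which $E-f$
vanishes at $P$. Let $2\pi iU$ be its vector of $b$-periods, and let ${\cal A}$
be the Abel map based at $P$. Given $\Theta_0$, choose $Z$ with
$\theta(Z)\,\theta(\Theta_0U+Z)\ne0$. The Baker-Akhiezer function \cite{Kr77}
$$
\varphi(\Theta,Q)=e^{\Theta E(Q)}\,
\frac{\theta({\cal A}(Q)+\Theta U+Z)}{\theta({\cal A}(Q)+Z)}
$$
is single-valued on $X\setminus P$, and its poles are bounded by a fixed divisor
of degree $g$. (For $g=0$ the theta functions are absent.) Let
${\cal I}\subset A$ be the ideal of this divisor. Then
$\dim\Omega/{\cal I}\Omega=rg$.

Expansion at $P$ turns
$$
c(\Theta)=e^{\Theta(f-p)}\cdot\bigl(e^{-\Theta f}\varphi\bigr)
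$$
into a holomorphic family in $\C[[z^{-1}]]$. Its constant term is
$\theta(\Theta U+Z)/\theta(Z)$. For $v\in{\cal I}\Omega$, the Taylor coefficients
of $e^{\Theta p}c(\Theta)v=\varphi v$ lie in $\Omega$. By Lemma~\ref{transport},
$c(\Theta_0)v\in W(\Theta_0)$ for all $v$ in a subspace of codimension at most
$d$ in ${\cal I}\Omega$. So the subspace
$W'=c(\Theta_0)^{-1}W(\Theta_0)\in\Gr$ satisfies
$$
\dim\Omega/(\Omega\cap W')\le rg+d,\qquad\dim W/(W\cap W')\le rg+2d .
$$
After dividing $c(\Theta_0)$ by its constant term we get (\ref{geom}). This
completes the proof of our main result.

\begin{theorem}\label{main}
For a solution $u$ of KP hierarchy and a flow $p$, the following conditions are
equivalent.
\begin{enumerate}
\item The constraint (\ref{constraint}) can be satisfied for uncountably many
$\Theta$.
\item It can be satisfied for all $\Theta$, with a number of components
independent of $\Theta$.
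\item The solution $u$ is a M\"obius transform of a finite-gap solution with a
smooth curve $X$, and $p$ is the polynomial part of a meromorphic function on
$X$.
\end{enumerate}
The rank $r$ in condition 3 divides $\deg p$. If the transformation in condition
3 has $d$ components, then $rg+2d$ components suffice in condition 2.
\end{theorem}

\noindent{\bf Remark.} The word `uncountably' cannot be replaced by
`infinitely'. For $p=z$, the solution with initial data
$L^2=\partial_x^2+\cos x$ satisfies (\ref{constraint}) for
$\Theta\in2\pi{\mathbb Z}$. The Mathieu operator is not finite-gap, so the ring
of multipliers preserving $W$ is $\C[z^2]$. When this ring is nontrivial, $F$ is
its field of fractions \cite{CHIY}. So $F$ has no element of order one, and
condition 3 fails.

\paragraph{The $x$-flow.}
For $p=z$ we have $r=1$, and $z^{-1}$ is a formal local parameter at $P$. The
module $\Omega$ has rank one. It is therefore the product of its element
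$e_0\in1+H_-$ and a fractional ideal of $A$. This is the subspace of the
Krichever solution \cite{Kr77}
\begin{equation}
u=-\partial_x\ln\theta(\zeta)+\mbox{(linear function of $\x$)},\qquad
\zeta=\sum_jx_jU_j+Z .
\label{theta}
\end{equation}
Here $2\pi iU_j$ are the $b$-periods of the normalized integrals
$E_j=z^j+O(z^{-1})$. Any two fractional ideals are commensurable. So any two
solutions (\ref{theta}) with the same triple $(X,P,z)$ are M\"obius transforms of
each other, up to a constant. On the other hand, every element of $F$ is a ratio
of two elements of $\Omega$, so $F=\C(X)$. Hence the triple is recovered from the
M\"obius invariant $F\subset H$.

Suppose now that $N$ components suffice for uncountably many $\Theta$. Let
$F_1\subset F$ be the subfield generated over $\C$ by all $f$ of order one with
$\nu(f)\le2N$. By (\ref{defect}), it contains the series $f$ in (\ref{nabla}). So
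the construction of $V$ and $\Omega$ can be repeated with $F_1$ in place of $F$.
It gives a module of rank one, and as above we conclude that $F=F_1$.

Let a generator $f$ have $m$ poles outside $P$, counted with multiplicity. Then
$\dim(f^j\Omega+\Omega)/\Omega=jm$. This number differs from $\nu(f^j)$ by a
bounded amount, and $\nu(f^j)\le j\nu(f)$. Hence $m\le2N$, and $F$ is generated
by functions of degree at most $2N+1$.

We adjoin these generators one at a time. For a subfield $K$ obtained in this
way, put $t=(2N+1)/[F:K]\ge1$. We claim that $g(K)\le(t-1)^2$. This is clear for
$K=\C(f)$. Let $K'=K(f)$ and $k=[K':K]$, so that $t$ is replaced by $kt$ and
$[K':\C(f)]\le kt$. Castelnuovo's inequality
$g(K')\le k\,g(K)+(k-1)([K':\C(f)]-1)$, see \cite{Stich}, gives
$$
g(K')\le k(t-1)^2+(k-1)(kt-1)\le(kt-1)^2 .
$$
The claim follows, and for $K=F$ it reads $g\le4N^2$. We do not claim that this
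bound is sharp. Thus we have proved the following.

\begin{theorem}\label{xflow}
A solution satisfies (\ref{constraint}) with $p=z$ for uncountably many $\Theta$
if and only if it is a M\"obius transform of a solution (\ref{theta}). Modulo
M\"obius transformations and additive constants, such solutions correspond
bijectively to isomorphism classes of triples $(X,P,z)$. If $N$ components
suffice for uncountably many $\Theta$, then $X$ has genus at most $4N^2$.
\end{theorem}

\section{Constraints with Fixed Wave Functions}
In \cite{BK}, \cite{BKO} the matrix $\Phi$ in (\ref{constraint}) is the same for
all $\Theta$, and $M(\Theta)$ is a one-parametric subgroup. Let us assume only
that one matrix $\Phi$ serves for uncountably many $\Theta$. By (\ref{graph}),
all the subspaces $W'$ then lie between two fixed ones,
$$
W_-=\bigcap_k\ker\ell_k\ \subset\ W'\ \subset\ W_+=W+\sum_k\C\wt\rho_k .
$$
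We include in $\K$ the coefficients of bases of $A$, $W_-$ and $W_+$, and choose
a generic $\Theta$ as in Lemma~\ref{field}.

First we show that $f\in A$. Take a basis vector $w$ of $W_-$, so that
$\delta w=0$, and put
$$
J=\{b\in F:\ bw\in W_+\}.
$$
This space is $\delta$-invariant. It contains all the functions $f_j=\nabla^j1$,
because $f_jw=\nabla^jw\in W'$. By (\ref{fg}) it lies in a fractional ideal of
$A$, so the poles of its elements at a point $Q\ne P$ have bounded order.

The derivation $\delta$ preserves $A$, hence also the local ring of $Q$. Let
$t\in F$ be a local parameter at $Q$. If $(\delta t)(Q)\ne0$, then $\delta$
raises the order of every pole at $Q$. In this case no element of $J$, and in
particular not $f=f_1$, has a pole there. If $(\delta t)(Q)=0$, then $\delta$
does not raise the order of poles at $Q$. A pole of $f$ of order $m>0$ would then
give a pole of $f_j$ of order $jm$, which is impossible. So $f\in A$, and
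$$
\delta f=\delta(f-p)\in A\cap H_-=0 .
$$

Now $f_j=f^j$, so the space $V_-=\C[f]W_-$ lies in $W'$. Let $V_+\subset W_+$ be
the span of all $\delta^jW'$, $j\ge0$. It is invariant under $f=\nabla-\delta$,
because $f$ commutes with $\delta$. The quotient $V_+/V_-$ is finite-dimensional,
so it is annihilated by $q(f)$ for some polynomial $q\ne0$. Hence $q(f)\C[f]$
preserves $W'$ and $W(\Theta)=cW'$. By the consequence of Lemma~\ref{transport},
\begin{equation}
q(f)\,\C[f]\,W\subset W,\qquad f\in p+H_-,\qquad q\ne0 .
\label{ideal}
\end{equation}

Conversely, let (\ref{ideal}) hold. The spaces $\Omega_+=\C[f]W$ and
$\Omega_-=q(f)\Omega_+$ are $f$-invariant. They satisfy
$\Omega_-\subset W\subset\Omega_+$, with finite codimensions because $q(f)W$ has
finite codimension in $W$. Invariance is kept if we add to $\Omega_+$ a vector of
$f^{-1}\Omega_+$, or replace $\Omega_-$ by a hyperplane containing $f\Omega_-$.
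So we may assume that both codimensions equal $N$.

Let $\ell_k$ be a basis of the functionals on $W/\Omega_-$, let $\wt\rho_k$ be a
basis of $\Omega_+\cap H_-$, and put $\Phi(0)=0$. We use the row
$(\ell(w),\alpha)$ as coordinates of the element $w+\alpha\wt\rho$ of
$\Omega_+/\Omega_-$. Let $\hat f$ be the matrix of multiplication by $f$ in these
coordinates. Put $M(\Theta)=\exp(\Theta\hat f)$ and
$$
W^\Theta=\{w+\alpha\wt\rho:\ \ell(w)C(\Theta)+\alpha D(\Theta)=0\}.
$$
Every element of $W^{\Theta_0}$ extends to a holomorphic family
$v(\Theta)\in\Omega_+$ with coordinates $(\ell(w_0),0)\exp(-\Theta\hat f)$, for
some fixed $w_0\in W$. Then $e^{\Theta f}v\in w_0+\Omega_-[[\Theta]]$, and
Lemma~\ref{transport} with $d=0$ gives
$$
e^{\Theta(f-p)}W^\Theta\subset W(\Theta).
$$
In particular $W^\Theta\cap H_-=0$, which means that $D(\Theta)$ is invertible.
So $W^\Theta$ is the M\"obius transform (\ref{graph}). Both sides of the
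inclusion belong to $\Gr$, so they coincide.

For $p=z$ we can take $f^{-1}$ as a new local parameter. This amounts to a
triangular linear change of times that preserves $\partial_x$, and it adds a
linear function to $u$. The module $\Omega_+$ is free of rank one over $\C[f]$.
So, up to a factor $c$, condition (\ref{ideal}) says that
$$
q(f)f^{-N}\C[f]\subset W\subset f^{-N}\C[f]
$$
for some $N$ and $q$. These subspaces are, up to the same factor, the points of
the rational Grassmannian \cite{Wilson}. Their $\tau$-functions are Wronskians of
finite linear combinations of the functions
$\partial_\lambda^je^{\xi(\x,\lambda)}$, $\lambda\in\C$, written in the new
times. We have obtained the following classification.

\begin{theorem}\label{fixed}
For a solution $u$ and a flow $p$, the following conditions are equivalent.
\begin{enumerate}
\item The constraint (\ref{constraint}) holds for uncountably many $\Theta$ with
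one matrix $\Phi$.
\item It holds for all $\Theta$ with one matrix $\Phi$ and with a one-parametric
subgroup $M(\Theta)$.
\item The subspace $W$ satisfies (\ref{ideal}).
\end{enumerate}
For $p=z$ these are exactly the soliton-rational Wronskian solutions, up to a
formal change of the local parameter and an additive constant.
\end{theorem}

\section{Symmetry Constraints and Calogero-Moser Systems}
From now on $p=z$. The trigonometric constraint of \cite{BKO} is
\begin{equation}
u(x+\Theta,y,\dots)=u-\partial_x\ln\det
\Bigl(I-\frac{e^{h\Theta}-1}h\,\Phi\Bigr).
\label{trig}
\end{equation}
It is shown there that under this constraint the poles of $u$ move according to
the trigonometric Calogero-Moser system. To see that every trajectory occurs, we
use the known determinant form of trigonometric $\tau$-functions \cite{Haine}.

Take positions $q_i$ for which the numbers $Y_i=e^{-hq_i}$ are distinct, and
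choose the origin of $x$ away from the particles. Put $Y={\rm diag}(Y_i)$ and
$B_{ij}=hY_i/(Y_i-Y_j)$ for $i\ne j$, with arbitrary $B_{ii}$. The matrix
$Y(B+h)-BY$ has entries $hY_i$, so its rank is one. Therefore
$$
\Phi_0=e^{-\xi(\x,B)}\,Y\,e^{\xi(\x,B+h)}
$$
satisfies (\ref{Phi}) with wave functions of the zero potential. It gives the
solution $u=-\partial_x\ln\tau$ with
$$
\tau=\det(I-\Phi_0)=\det\bigl(I-Ye^{hx+(2hB+h^2)y+\cdots}\bigr).
$$
The shift $x\to x+\Theta$ turns $\tau$ into $\det(I-e^{h\Theta}\Phi_0)$. This is
(\ref{trig}) with $\Phi=h(I-\Phi_0)^{-1}-hI$. By the inversion formula of
\cite{BK}, this matrix satisfies (\ref{Phi}) with wave functions of $u$. At $y=0$
the zeros of $\tau$ are the points $q_i$, and their velocities are $-2B_{ii}-h$.
So all initial data are attained.

The elliptic Calogero-Moser system
\begin{equation}
\partial_y^2q_i=4\sum_{j\ne i}\wp'(q_i-q_j)
\label{ell}
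\end{equation}
governs the poles of the solutions with
$u_x=\sum_{i=1}^N\wp(x-q_i)+{\rm const}$ \cite{Kr80}. The number of such poles in
the disc $|x|<\varrho$ grows as $\varrho^2$. For the solutions of
Theorem~\ref{fixed}, the poles are zeros of an exponential polynomial in $x$, and
their number is $O(\varrho)$. So no constraint with fixed wave functions leads to
(\ref{ell}).

With moving wave functions the constraint can be written explicitly. The
Cauchy-Baker-Akhiezer function of the solution (\ref{theta}) is \cite{GO}
$$
\psi(Q',Q;\x)=
\frac{\theta(\zeta+{\cal A}(Q')-{\cal A}(Q))}{\theta(\zeta)\,{\cal E}(Q',Q)}\,
\exp\sum_jx_j\bigl(E_j(Q')-E_j(Q)\bigr),
$$
where ${\cal E}$ is the prime form. For $2N$ distinct points $Q_k,Q'_m$ of
$X\setminus P$, the matrix $\Phi_{km}=\psi(Q'_m,Q_k;\x)$ satisfies (\ref{Phi}).
Fay's determinant identity \cite{Fay} gives
\begin{equation}
\det\Phi=e^{l(\x)}\,
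\frac{\theta\bigl(\zeta+\sum_m{\cal A}(Q'_m)-\sum_k{\cal A}(Q_k)\bigr)}
{\theta(\zeta)},
\label{Fay}
\end{equation}
where $l$ is an inhomogeneous linear function.

A generic trajectory of (\ref{ell}) corresponds to a solution (\ref{theta}) whose
curve is a smooth $N$-sheeted covering of the elliptic curve, and the $x$-flow on
the Jacobian runs along the pull-back of the elliptic curve \cite{Kr80},
\cite{TV}. Let $Q_1(\alpha),\dots,Q_N(\alpha)$ be the fibre over the point
$\alpha$. With the appropriate sign of $\alpha$, the last property reads
$$
\sum_m{\cal A}(Q_m(\alpha+\Theta))-\sum_k{\cal A}(Q_k(\alpha))=\Theta U_1 .
$$
We substitute these two fibres into (\ref{Fay}). For generic $\alpha$ and any
$\Theta$ that is not a period, we get
\begin{equation}
u(x+\Theta,y,\dots)=u-\partial_x\ln\det
\bigl[\psi(Q_m(\alpha+\Theta),Q_k(\alpha);\x)\bigr]_{k,m=1}^N+{\rm const}.
\label{ellconstraint}
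\end{equation}
So the shift acts as the inversion $\Phi\to\Phi^{-1}$, with as many components as
there are particles.

Conversely, let a solution (\ref{theta}) satisfy (\ref{ellconstraint}) for the
fibres of some covering of an elliptic curve. A shift of $\Theta$ by a period
only permutes the points $Q_m(\alpha+\Theta)$. By (\ref{Fay}), it does not change
the $x$-derivative of the right-hand side. Hence $u_x$ is elliptic in $x$, and by
\cite{Kr80} its poles obey (\ref{ell}) as long as they do not collide. We
summarize the results of this section.

\begin{theorem}\label{CM}
Every trajectory of the trigonometric Calogero-Moser system arises from the
constraint (\ref{trig}). No solution with nonconstant elliptic $u_x$ satisfies
(\ref{constraint}) with $p=z$ and fixed wave functions for uncountably many
$\Theta$. The constraint (\ref{ellconstraint}) leads to the elliptic
Calogero-Moser system, and a generic $N$-particle trajectory satisfies it with
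$N$ components.
\end{theorem}

\end{document}
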